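\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\jb}[1]{\langle #1 \rangle}

\title[A short proof of a.s. scattering for the 4D energy-critical NLW]{A short proof of almost sure scattering for the 4D energy-critical wave equation with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dodson, L\"uhrmann and Mendelson showed that the defocusing cubic wave equation on $\bR^4$ almost surely has a global scattering solution for randomized radial data in $H^s_x \times H^{s-1}_x$, first for $\frac12 < s < 1$ and later for $0<s<1$. We give a short proof for the whole range $0<s<1$. The bounds on the random free wave reduce to Plancherel's theorem in time and a sum over unit shells, and they need neither Strichartz estimates nor dyadic decompositions. The nonlinear argument consists of one application of Gronwall's inequality and one comparison with the unforced equation.
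\end{abstract}

\maketitle

\section{Introduction}

This note concerns the real-valued solutions of the defocusing cubic wave equation
\begin{equation} \label{equ:ivp}
 \left\{ \begin{aligned}
  \Box u := -\partial_t^2 u + \Delta u &= u^3 \text{ on } \bR \times \bR^4, \\
  (u, \partial_t u)|_{t=0} &= (f_0, f_1) \in H^s_x(\bR^4) \times H^{s-1}_x(\bR^4).
 \end{aligned} \right.
\end{equation}
The dilations $u \mapsto \lambda u(\lambda t, \lambda x)$ preserve both the equation and its energy
\[
 E(u(t)) = \int_{\bR^4} \frac12 |\nabla_x u|^2 + \frac12 |\partial_t u|^2 + \frac14 u^4 \, dx,
\]
so the energy space $\cH := \dot H^1_x(\bR^4) \times L^2_x(\bR^4)$ is critical. Solutions with data in $\cH$ are global and scatter, by work of Grillakis~\cite{Gr}, Shatah-Struwe~\cite{SS}, Bahouri-Shatah~\cite{BS}, Bahouri-G\'erard~\cite{BG}, Nakanishi~\cite{Na1, Na2} and others. For $s<1$ the problem is ill-posed~\cite{CCT}.

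\medskip

It has been known since the work of Bourgain~\cite{B96} and Burq-Tzvetkov~\cite{BT1} that random data can escape such ill-posedness. For~\eqref{equ:ivp}, Pocovnicu~\cite{Po} obtained almost sure global existence when $s>0$ by combining perturbation theory with an energy estimate of Burq-Tzvetkov~\cite{BT2}. Almost sure scattering was proved by Dodson-L\"uhrmann-Mendelson~\cite[Theorem~1.9]{DLM1} for $\frac12<s<1$ and data that are radial before randomization. Killip-Murphy-Visan~\cite{KMV} then treated the corresponding Schr\"odinger equation, and in~\cite{DLM2} the result for~\eqref{equ:ivp} was extended to $0<s<1$ by means of local energy decay. With other randomizations, Bringmann~\cite{Br} and Spitz~\cite{Sp} handled non-radial data for $s>\frac{11}{12}$ and $s>\frac56$, respectively. Our aim is a simpler proof of the wave equation theorems of~\cite{DLM1, DLM2}.

\subsection{Randomization procedure}

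The randomization is that of~\cite{DLM1}, which goes back to \cite{ZF, LM, BOP}. Fix an even function $0 \leq \psi \in C_c^\infty(\bR^4)$, supported in the unit ball, whose translates by $\bZ^4$ sum to $1$. For $k \in \bZ^4$, let $P_k$ be the Fourier multiplier with symbol $\psi(\xi-k)$.

Write $\bZ^4$ as a disjoint union $\cI \cup (-\cI) \cup \{0\}$. Take complex random variables $g_k$ on a probability space $\Omega$ such that $g_{-k} = \overline{g_k}$, the variables $\{g_0, \operatorname{Re} g_k, \operatorname{Im} g_k\}_{k \in \cI}$ are independent with mean zero, and
\[
 \sup_{k \in \bZ^4} \bE |g_k|^p < \infty \quad \text{for all } 2 \leq p < \infty.
\]
This covers Gaussians of bounded variance, as well as the sub-Gaussian families allowed in \cite[Remark~1.2]{DLM1}. With a second family $\{h_k\}$ of the same kind, set
\begin{equation} \label{equ:randomization}
 (f_0^\omega, f_1^\omega) := \Bigl( \sum_{k \in \bZ^4} g_k(\omega) P_k f_0, \ \sum_{k \in \bZ^4} h_k(\omega) P_k f_1 \Bigr).
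\end{equation}
For a single function $f$, the notation $f^\omega$ may refer to either family. The map $f \mapsto f^\omega$ is a Fourier multiplier, so it commutes with all other Fourier multipliers. It sends real-valued functions to real-valued functions, but does not preserve radial symmetry. Since the supports of the $\psi(\cdot-k)$ have bounded overlap, the series converges in $L^2(\Omega; H^s_x)$ for $f \in H^s_x$, $s \in \bR$. In particular $f^\omega \in H^s_x$ almost surely. Free waves are written as
\[
 S(t)(f_0,f_1) := \cos(t|\nabla|) f_0 + \frac{\sin(t|\nabla|)}{|\nabla|} f_1.
\]

\subsection{Statement of results and strategy of proof}

As in \cite{Po, DLM1}, we subtract a rough free wave $F$ from $u$. The remainder $v$ then solves the forced equation
\begin{equation} \label{equ:forced}
 \Box v = (F+v)^3, \qquad (v, \partial_t v)|_{t=0} = (v_0,v_1) \in \cH.
\end{equation}
For a time interval $I$ put
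\[
 X(I) := L^3_t L^6_x(I \times \bR^4), \qquad N(I) := L^1_t L^2_x(I \times \bR^4).
\]
Throughout, $F \in X(\bR)$ and $v$ are real-valued. A \emph{solution} of~\eqref{equ:forced} on $I$ is required to satisfy $(v,\partial_t v) \in C(I;\cH)$ and $v \in X(I')$ for all compact intervals $I' \subset I$. By Lemma~\ref{lem:local} below there is a unique maximal solution, whose interval of existence we call $I_\ast = (T_-,T_+)$. Its failure to solve the unforced equation is measured by
\begin{equation} \label{equ:error}
 R := \Box v - v^3 = (F+v)^3 - v^3.
\end{equation}
Our first statement is a scattering criterion in terms of $R$.

\begin{theorem} \label{thm:conditional}
Let $F \in X(\bR)$ and let $v$ be the maximal solution of~\eqref{equ:forced}. If
\[
 \sup_{t \in I_\ast} E(v(t)) < \infty \qquad \text{and} \qquad R \in N(I_\ast),
\]
then $I_\ast = \bR$ and $v \in X(\bR)$. Moreover $v$ scatters: for suitable $(v_0^\pm, v_1^\pm) \in \cH$,
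\[
 \bigl\| \nabla_{t,x} \bigl( v(t) - S(t)(v_0^\pm, v_1^\pm) \bigr) \bigr\|_{L^2_x} \to 0 \quad \text{as } t \to \pm\infty.
\]
\end{theorem}

Both hypotheses hold under the condition on $F$ that was found in \cite[Theorem~1.7]{DLM1}.

\begin{theorem} \label{thm:energy}
Let $F \in X(\bR)$ satisfy $|x|^{\frac12} F \in L^2_t L^\infty_x(\bR \times \bR^4)$. Then the maximal solution of~\eqref{equ:forced} has bounded energy on $I_\ast$, and $R \in N(I_\ast)$.
\end{theorem}

Verifying this condition for the random free wave leads to the main result.

\begin{theorem}[Dodson-L\"uhrmann-Mendelson \cite{DLM1, DLM2}] \label{thm:main}
Let $0<s<1$, and let $(f_0,f_1) \in H^s_x(\bR^4) \times H^{s-1}_x(\bR^4)$ be real-valued and radial. Almost surely, the equation $\Box u = u^3$ with the initial data~\eqref{equ:randomization} has a global solution
\[
 u(t) = S(t)(f_0^\omega, f_1^\omega) + z(t), \qquad (z, \partial_t z) \in C(\bR;\cH), \qquad z \in L^3_{t,loc} L^6_x(\bR \times \bR^4),
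\]
this is the only solution of that form, and there are $(z_0^\pm, z_1^\pm) \in \cH$ with
\[
 \lim_{t \to \pm\infty} \bigl\| \nabla_{t,x} \bigl( u(t) - S(t)(f_0^\omega, f_1^\omega) - S(t)(z_0^\pm, z_1^\pm) \bigr) \bigr\|_{L^2_x} = 0.
\]
\end{theorem}

The uniqueness class agrees with that of \cite[Remark~1.10]{DLM1}, as we shall see at the end of Section~\ref{sec:random}.

\medskip

We keep the central idea of~\cite{DLM1}, which is to pair the Morawetz estimate with a weighted $L^2_t L^\infty_x$ bound on $F$. The proof is simplified in three places.

\medskip

\noindent \emph{The random free wave.} Most of the work in~\cite{DLM1} goes into the weighted bound. It rests on a radial Sobolev inequality for the square function $(\sum_k |P_k f|^2)^{1/2}$, proved by oscillatory integral estimates and lattice point counting. This is interpolated with radial Strichartz estimates and endpoint Klainerman-Tataru estimates, within a case analysis of dyadic frequency interactions. The argument of~\cite{DLM2} combines the same square function inequality with local energy decay.

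We start instead from the pointwise bound $\sum_k |P_k f|^2 \lesssim \jb{x}^{-5} * |f|^2$. This is a classical consequence of Parseval's identity, and it was used for random data by Killip-Murphy-Visan~\cite[Section~2]{KMV}. There the convolution is removed by a weighted Young inequality, after which radial Strichartz and local smoothing estimates are applied. Our observation is that it is better to keep the convolution. For a radial free wave it is radial and essentially constant on unit shells, so it only has to be evaluated at one point of each shell. At a fixed point, its time integral is controlled by Plancherel's theorem. The $L^3_t L^6_x$ bound on $F$ then needs no separate probabilistic argument, because it follows from the weighted bound by H\"older's inequality.

\medskip

\noindent \emph{The energy bound.} We add the Morawetz functional to a multiple of the energy and apply Gronwall's inequality once. This replaces the coupled bootstrap of~\cite{DLM1} and its iteration in time. The device is borrowed from Dodson's work on deterministic radial wave equations~\cite{Do1, Do2}; see also Xu~\cite{Xu}.

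\medskip

\noindent \emph{Scattering.} The Gronwall argument also shows that $R$ lies in $L^1_t L^2_x$ on the entire lifespan. Its norm near the end of the lifespan is therefore small, and one comparison with an unforced solution suffices. No separate perturbation theory for~\eqref{equ:forced} has to be set up and iterated.

\begin{remark}
The only deep result that we quote is the finite-energy theory for the unforced equation, Theorem~\ref{thm:unforced}, on which \cite{Po, DLM1, DLM2} rely as well. Beyond it we use one non-endpoint Strichartz estimate and a few textbook facts, which are stated where they are needed.
\end{remark}

\subsection*{Notation}
We abbreviate $v[t] := (v(t), \partial_t v(t))$ and $\jb{x} := (1+|x|^2)^{1/2}$. Spatial norms and integrals are taken over $\bR^4$. Constants $C$, and those implicit in $\lesssim$, may depend on $\psi$, on the exponents, and on the moment bounds for $g_k$ and $h_k$.

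\section{Deterministic preliminaries}

\subsection{Harmonic analysis}

Let $W(x) := \jb{x}^{-5}$. The first lemma is the pointwise bound mentioned above; compare \cite[Section~2]{KMV}.

\begin{lemma} \label{lem:square}
For $f \in L^2_x(\bR^4)$ and $x \in \bR^4$,
\[
 \sum_{k \in \bZ^4} |P_k f(x)|^2 \lesssim \bigl( W * |f|^2 \bigr)(x).
\]
\end{lemma}

\begin{proof}
Let $\check\psi$ be the convolution kernel of $P_0$, which is a Schwartz function, and let $Q = [0,2\pi)^4$. Then
\[
 P_k f(x) = \int e^{ik \cdot y} \check\psi(y) f(x-y) \, dy = \int_Q e^{ik \cdot y} \Phi(y) \, dy,
\]
where $\Phi(y) := \sum_{\ell \in 2\pi\bZ^4} \check\psi(y+\ell) f(x-y-\ell)$. Since $\sum_\ell |\check\psi(y+\ell)| \lesssim 1$, Parseval's identity and the Cauchy-Schwarz inequality give
\[
 \sum_{k} |P_k f(x)|^2 = (2\pi)^4 \int_Q |\Phi|^2 \, dy \lesssim \int |\check\psi(y)| \, |f(x-y)|^2 \, dy.
\]
Finally, $|\check\psi| \lesssim W$.
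\end{proof}

The second lemma estimates this majorant along the wave flow. It is the only step that uses radial symmetry.

\begin{lemma} \label{lem:shells}
Let $f \in L^2_x(\bR^4)$ be radial and let $H(t,\cdot) := W * |e^{\pm it|\nabla|} f|^2$. For $3<q<\infty$,
\[
 \int_{\bR} \bigl\| \jb{x} H(t,x) \bigr\|_{L^q_x} \, dt \lesssim \|f\|_{L^2_x}^2.
\]
\end{lemma}

\begin{proof}
The surface measure $\sigma$ of the unit sphere in $\bR^4$ satisfies $|\widehat\sigma(y)| \lesssim |y|^{-3/2}$, see \cite[Chapter~VIII]{St2}. If $f$ is a radial Schwartz function, then in polar coordinates
\[
 e^{\pm it|\nabla|} f(y) = c \int_0^\infty e^{\pm it\rho} \, \widehat\sigma(\rho y) \hat f(\rho) \rho^3 \, d\rho.
\]
Plancherel's theorem in $t$ yields the familiar radial form of local energy decay,
\begin{equation} \label{equ:plancherel}
 \int_{\bR} \bigl| e^{\pm it|\nabla|} f(y) \bigr|^2 \, dt \lesssim \int_0^\infty (\rho |y|)^{-3} |\hat f(\rho)|^2 \rho^6 \, d\rho \lesssim |y|^{-3} \|f\|_{L^2_x}^2.
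\end{equation}
By density and Fatou's lemma, \eqref{equ:plancherel} holds for almost every $y$ whenever $f \in L^2_x$ is radial. At the points $x_n := (n,0,0,0)$, $n = 1, 2, \ldots$, we deduce that
\begin{equation} \label{equ:point}
 \int_{\bR} H(t,x_n) \, dt \lesssim \|f\|_{L^2_x}^2 \int W(x_n-y) |y|^{-3} \, dy \lesssim n^{-3} \|f\|_{L^2_x}^2.
\end{equation}
Indeed, the region $|y| \geq n/2$ contributes $O(n^{-3})$ to the last integral because $W \in L^1_x$, and the region $|y| < n/2$ contributes $O(n^{-5} \cdot n)$.

Now $H(t,\cdot)$ is radial, and $W(y) \lesssim W(y')$ when $|y-y'| \leq 1$. Hence $H(t,x) \lesssim H(t,x_n)$ on the shell $n-1 \leq |x| < n$, whose volume is $O(n^3)$. By the triangle inequality over the shells and~\eqref{equ:point},
\[
 \int_{\bR} \bigl\| \jb{x} H(t,x) \bigr\|_{L^q_x} \, dt \lesssim \sum_{n \geq 1} n^{1+\frac3q} \int_{\bR} H(t,x_n) \, dt \lesssim \|f\|_{L^2_x}^2 \sum_{n \geq 1} n^{\frac3q-2}.
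\]
The series converges since $q>3$.
\end{proof}

\subsection{Strichartz estimates}

The nonlinear argument uses the following estimate, see~\cite{GV}. There is an absolute constant $C_0$ such that, for every interval $I \ni t_0$, the solution of $\Box w = G \in N(I)$ with $w[t_0] \in \cH$ satisfies $w[\cdot] \in C(I;\cH)$ and
\begin{equation} \label{equ:strichartz}
 \sup_{t \in I} \|w[t]\|_{\cH} + \|w\|_{X(I)} \leq C_0 \bigl( \|w[t_0]\|_{\cH} + \|G\|_{N(I)} \bigr).
\end{equation}
We combine it with a consequence of H\"older's inequality,
\begin{equation} \label{equ:cubic}
 \|a^3-b^3\|_{N(I)} \leq \tfrac32 \bigl( \|a\|_{X(I)}^2 + \|b\|_{X(I)}^2 \bigr) \|a-b\|_{X(I)}.
\end{equation}

\section{Proof of Theorem \ref{thm:conditional}: Conditional scattering}

The local theory is standard, and we include the argument for completeness.

\begin{lemma} \label{lem:local}
For $F \in X(\bR)$, the problem~\eqref{equ:forced} has a unique maximal solution $v$, defined on an open interval $(T_-,T_+)$. If $v \in X([0,T_+))$, then $T_+ = \infty$ and $v$ scatters as $t \to +\infty$.
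\end{lemma}

\begin{proof}
Given data $(a,b) \in \cH$ at a time $t_0$, choose an open interval $I \ni t_0$ on which $F$ and $S(t-t_0)(a,b)$ have $X(I)$ norm at most $\eta$. If $\eta$ is a small absolute constant, then by \eqref{equ:strichartz} and~\eqref{equ:cubic} the map
\[
 v \mapsto S(t-t_0)(a,b) - \int_{t_0}^t S(t-\tau) \bigl( 0, (F+v)^3(\tau) \bigr) \, d\tau
\]
is a contraction on the ball of radius $2\eta$ in $X(I)$. Its fixed point is a solution. If two solutions $v, \tilde v$ have the same data at some time, the same estimates give $\|v-\tilde v\|_{X(I)} \leq \frac12 \|v-\tilde v\|_{X(I)}$ on a short interval $I$ around that time. This proves uniqueness, and the local solutions patch together to a maximal one.

If $v \in X([0,T_+))$, then $(F+v)^3 \in N([0,T_+))$. Let $\mathbf S(t) = (S(t), \partial_t S(t))$ be the unitary group of the free equation on $\cH$. Then
\[
 \mathbf S(-t) v[t] = v[0] - \int_0^t \mathbf S(-\tau) \bigl( 0, (F+v)^3(\tau) \bigr) \, d\tau
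\]
converges in $\cH$ as $t \uparrow T_+$. If $T_+$ were finite, $v[t]$ would converge too, and the solution could be continued past $T_+$. So $T_+ = \infty$, and the convergence just shown is scattering.
\end{proof}

We next state the finite-energy theory \cite{SS, BS, BG, Na1, Na2}. For this formulation see also \cite[Theorem~1.1]{Br}.

\begin{theorem} \label{thm:unforced}
For every $M<\infty$ there is $K<\infty$ such that all data in $\cH$ of energy at most $M$ give rise to a global solution $u$ of $\Box u = u^3$ with $u[\cdot] \in C(\bR;\cH)$ and $\|u\|_{X(\bR)} \leq K$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
By Lemma~\ref{lem:local} and time reversal, we only need to prove that $v \in X([0,T_+))$. Suppose that this fails. Take $K$ from Theorem~\ref{thm:unforced} with $M = \sup_{I_\ast} E(v(t))$. For any $T \in [0,T_+)$ there is then an interval $I = [T,T'] \subset [0,T_+)$ with $\|v\|_{X(I)} = K+1$. Let $u$ solve $\Box u = u^3$ with $u[T] = v[T]$. Since $\|u\|_{X(\bR)} \leq K$, the difference $w := v-u$ satisfies
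\[
 \|w\|_{X(I)} \geq 1, \qquad \Box w = (v^3-u^3) + R, \qquad w[T] = 0.
\]
Cut $I$ into consecutive intervals $I_1, \ldots, I_J$, with $J$ depending only on $K$, such that
\[
 \tfrac32 C_0 \bigl( \|u\|_{X(I_j)}^2 + \|v\|_{X(I_j)}^2 \bigr) \leq \tfrac12 \quad \text{for all } j.
\]
Set $y_0 := 0$ and $y_j := \sum_{i \leq j} \|w\|_{X(I_i)}$. Using \eqref{equ:strichartz} on $I_1 \cup \dots \cup I_j$ and \eqref{equ:cubic} on each $I_i$, we get
\[
 y_j - y_{j-1} \leq \tfrac12 y_j + C_0 \|R\|_{N(I)}.
\]
Thus $y_j \leq 2y_{j-1} + 2C_0 \|R\|_{N(I)}$, and so
\[
 1 \leq y_J \leq 2^{J+1} C_0 \|R\|_{N([T,T_+))}.
\]
The right-hand side tends to zero as $T \uparrow T_+$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:energy}: Energy bounds}

The next lemma merges the energy identity with the identity of Morawetz~\cite{Mo}, which was first applied to~\eqref{equ:forced} in \cite[Lemma~4.1]{DLM1}. In this section we write
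\[
 E(t) := E(v(t)), \qquad D(t) := \int \frac{v(t,x)^4}{|x|} \, dx.
\]

\begin{lemma} \label{lem:morawetz}
Let $v$ solve~\eqref{equ:forced} on $[0,T]$, and let $R = \Box v - v^3$. Then
\begin{equation} \label{equ:morawetz}
 E(T) + \frac34 \int_0^T D(t) \, dt \leq 7 E(0) + C \int_0^T \|R(t)\|_{L^2_x} E(t)^{\frac12} \, dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial_r = \frac{x}{|x|} \cdot \nabla_x$ and $A\phi := \partial_r \phi + \frac{3}{2|x|} \phi$. Hardy's inequality $\| |x|^{-1} \phi \|_{L^2_x} \leq \|\nabla_x \phi\|_{L^2_x}$ shows that $\|A\phi\|_{L^2_x} \leq \frac52 \|\nabla_x \phi\|_{L^2_x}$. On $\bR^4$ we have $\operatorname{div} \frac{x}{|x|} = 3|x|^{-1}$ and $\Delta |x|^{-1} = -|x|^{-3}$ as distributions. For real $\phi \in C_c^\infty(\bR^4)$, integration by parts therefore gives
\begin{gather*}
 \int \phi \, A\phi \, dx = 0, \qquad \int \phi^3 A\phi \, dx = \frac34 \int \frac{\phi^4}{|x|} \, dx, \\
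 \int \Delta\phi \, A\phi \, dx = - \int \frac{|\nabla_x \phi|^2 - (\partial_r \phi)^2}{|x|} \, dx - \frac34 \int \frac{\phi^2}{|x|^3} \, dx \leq 0.
\end{gather*}

First let $v$ be any real function in $C_c^\infty([0,T] \times \bR^4)$, and put $R := \Box v - v^3$. Define
\[
 \cE(t) := 4E(t) + \int \partial_t v \, Av \, dx.
\]
The integral is at most $\frac52 E(t)$ in absolute value, so $E \leq \cE \leq 7E$. Inserting $\partial_t^2 v = \Delta v - v^3 - R$ and using the three identities, we find
\[
 \cE'(t) + \frac34 D(t) \leq - \int R \, (4 \partial_t v + Av) \, dx \leq C \|R(t)\|_{L^2_x} E(t)^{\frac12}.
\]
Integrating over $[0,T]$ proves~\eqref{equ:morawetz} for such $v$.

Now let $v$ solve~\eqref{equ:forced}. Approximate $v[0]$ in $\cH$ and $\Box v$ in $N([0,T])$ by real test functions, and let $v_n$ solve the corresponding linear problems. By finite speed of propagation, $v_n \in C_c^\infty([0,T] \times \bR^4)$. By~\eqref{equ:strichartz}, $v_n[\cdot] \to v[\cdot]$ in $C([0,T];\cH)$ and $v_n \to v$ in $X([0,T])$. Hence the energies converge uniformly, because $\dot H^1_x \subset L^4_x$, and $\Box v_n - v_n^3 \to R$ in $N([0,T])$ by~\eqref{equ:cubic}. So \eqref{equ:morawetz} passes to the limit, with Fatou's lemma for the term containing $D$.
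\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By time reversal we may restrict to $[0,T_+)$. The hypotheses say that
\[
 m(t) := \|F(t)\|_{L^6_x}^3 + \bigl\| |x|^{\frac12} F(t) \bigr\|_{L^\infty_x}^2
\]
is integrable over $\bR$. From~\eqref{equ:error} we have $|R| \lesssim |F|^3 + |F| v^2$, and therefore
\begin{equation} \label{equ:error_bound}
 \|R(t)\|_{L^2_x} \lesssim m(t) + m(t)^{\frac12} D(t)^{\frac12}.
\end{equation}
With $C$ as in~\eqref{equ:morawetz}, Young's inequality gives
\[
 C \|R(t)\|_{L^2_x} E(t)^{\frac12} \leq \tfrac14 D(t) + C' m(t) \bigl( 1+E(t) \bigr).
\]
For $T<T_+$ the integral $\int_0^T D \, dt$ is finite by Lemma~\ref{lem:morawetz}. We may thus absorb the term $\frac14 D$ into the left-hand side of~\eqref{equ:morawetz}, which leaves
\[
 1 + E(T) + \frac12 \int_0^T D \, dt \leq 7 \bigl( 1+E(0) \bigr) + C' \int_0^T m \, (1+E) \, dt.
\]
By Gronwall's inequality the right-hand side is at most $7(1+E(0)) \exp ( C' \|m\|_{L^1(\bR)} )$. So $E$ is bounded and $D$ is integrable on $[0,T_+)$. Finally, \eqref{equ:error_bound} shows that $\|R(t)\|_{L^2_x} \lesssim m(t) + D(t)$ is integrable there as well.
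\end{proof}

\section{Proof of Theorem \ref{thm:main}: Almost sure scattering} \label{sec:random}

The only probabilistic tool is Khintchine's inequality. If $Y_n$ are independent real random variables of mean zero and $2 \leq p < \infty$, then for finite sums with complex coefficients,
\[
 \Bigl\| \sum_n c_n Y_n \Bigr\|_{L^p(\Omega)} \leq C_p \sup_n \|Y_n\|_{L^p(\Omega)} \Bigl( \sum_n |c_n|^2 \Bigr)^{\frac12}.
\]
In this generality it follows from the Marcinkiewicz-Zygmund inequality \cite[Section~10.3]{CT} and the triangle inequality in $L^{p/2}(\Omega)$. Because
\[
 c_k g_k + c_{-k} g_{-k} = (c_k + c_{-k}) \operatorname{Re} g_k + i (c_k - c_{-k}) \operatorname{Im} g_k,
\]
it implies $\|\sum_k c_k g_k\|_{L^p(\Omega)} \lesssim \|c\|_{\ell^2}$, and likewise for the $h_k$. For $f \in L^2_x$ we apply this to the partial sums of $f^\omega(x)$. Fatou's lemma and Lemma~\ref{lem:square} then give
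\begin{equation} \label{equ:moments}
 \bE |f^\omega(x)|^p \lesssim \bigl( (W * |f|^2)(x) \bigr)^{\frac p2} \quad \text{for almost every } x.
\end{equation}

\begin{proposition} \label{prop:weighted}
Let $0<s<1$ and let $f \in H^s_x(\bR^4)$ be radial. Then
\[
 \bE \, \bigl\| \jb{x}^{\frac12} e^{\pm it|\nabla|} f^\omega \bigr\|_{L^2_t L^\infty_x(\bR \times \bR^4)}^2 \lesssim \|f\|_{H^s_x}^2.
\]
\end{proposition}

\begin{proof}
Set $p := 6/s$, $U(t) := e^{\pm it|\nabla|} \jb{\nabla}^s f$ and $H(t,\cdot) := W * |U(t)|^2$. The convolution kernel $B_s$ of $\jb{\nabla}^{-s}$ is $O(|x|^{s-4})$ near the origin and decays exponentially at infinity \cite[Chapter~V, \S3]{St1}. As $sp>4$, we have $(4-s)p'<4$ for the dual exponent $p'$, and hence $\jb{x}^{1/2} B_s \in L^{p'}_x$. Since $e^{\pm it|\nabla|} f^\omega = B_s * U(t)^\omega$ and $\jb{x} \lesssim \jb{x-y} \jb{y}$, H\"older's inequality yields
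\[
 \bigl\| \jb{x}^{\frac12} e^{\pm it|\nabla|} f^\omega \bigr\|_{L^\infty_x} \lesssim \bigl\| \jb{x}^{\frac12} U(t)^\omega \bigr\|_{L^p_x}.
\]
By Jensen's inequality and~\eqref{equ:moments}, for each fixed $t$,
\[
 \bE \, \bigl\| \jb{x}^{\frac12} U(t)^\omega \bigr\|_{L^p_x}^2 \leq \Bigl( \int \jb{x}^{\frac p2} \, \bE |U(t)^\omega(x)|^p \, dx \Bigr)^{\frac2p} \lesssim \bigl\| \jb{x} H(t,x) \bigr\|_{L^{p/2}_x}.
\]
It remains to integrate in $t$ and to apply Lemma~\ref{lem:shells} to the radial function $\jb{\nabla}^s f$, with $q = p/2 > 3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_{\leq 4}$ be a Fourier multiplier whose symbol is smooth, real and radial, equals $1$ for $|\xi| \leq 4$, and vanishes for $|\xi| \geq 8$. With $P_{>4} := 1 - P_{\leq 4}$, define
\[
 F(t) := S(t)(P_{>4} f_0^\omega, P_{>4} f_1^\omega), \qquad (v_0,v_1) := (P_{\leq 4} f_0^\omega, P_{\leq 4} f_1^\omega).
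\]
These are real-valued, and $(v_0,v_1) \in \cH$ almost surely. Moreover, $F$ is a linear combination of the four half-waves $e^{\pm it|\nabla|} f^\omega$, where $f$ is $P_{>4} f_0$ or $|\nabla|^{-1} P_{>4} f_1$. Both of these functions are radial and lie in $H^s_x$. By Proposition~\ref{prop:weighted} and the unitarity of $e^{\pm it|\nabla|}$, almost surely
\[
 \jb{x}^{\frac12} F \in L^2_t L^\infty_x(\bR \times \bR^4) \qquad \text{and} \qquad F \in L^\infty_t L^2_x(\bR \times \bR^4).
\]
Fix $\omega$ with all these properties. H\"older's inequality gives
\[
 \|F\|_{X(\bR)}^3 \leq \|F\|_{L^2_t L^\infty_x}^2 \|F\|_{L^\infty_t L^2_x} < \infty.
\]
Theorems~\ref{thm:energy} and~\ref{thm:conditional} now show that the solution $v$ of~\eqref{equ:forced} is global and scatters, say with states $(v_0^\pm, v_1^\pm)$. Then $u := F+v$ solves $\Box u = u^3$ with data $(f_0^\omega, f_1^\omega)$, and
\[
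 z(t) := u(t) - S(t)(f_0^\omega, f_1^\omega) = v(t) - S(t)(v_0,v_1).
\]
The free wave $S(t)(v_0,v_1)$ has finite energy and belongs to $X(\bR)$ by~\eqref{equ:strichartz}. The conditions on $z$ in Theorem~\ref{thm:main} are therefore equivalent to the same conditions on $v = u-F$, which is how uniqueness is formulated in~\cite{DLM1}. Thus $u$ has the required form, it is unique by Lemma~\ref{lem:local}, and it scatters with $(z_0^\pm, z_1^\pm) := (v_0^\pm - v_0, v_1^\pm - v_1)$.
\end{proof}

\end{document}
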